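\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tod}{\stackrel{\mathcal L}{\longrightarrow}}

\title{An Elementary Proof of Asymptotic Normality for the Lyapunov Exponent
Estimator in Double Autoregressive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Li and Li (2019) based a strict stationarity test for the double
autoregressive model on a residual estimator of the top Lyapunov exponent, and
obtained its asymptotic expansion from empirical process theory. We give a short
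proof of the expansion that needs only second-moment bounds. The proof includes
the required theory of the least absolute deviation estimator, treats stationary
and explosive series together, and covers random weighting. It uses no derivative
of the innovation density. We also show that the explosive case needs a condition
on the parameter space, which every convex set and every product set satisfies.
\end{abstract}

\section{Introduction}

Whether a conditionally heteroscedastic series is strictly stationary is typically
decided by the sign of a Lyapunov exponent. Francq and Zako\"{\i}an (2012) turned
this fact into a test for GARCH models by estimating the exponent from residuals.
Guo, Li and Li (2019), hereafter GLL, did the same for the double autoregressive
(DAR) model
\begin{equation}\label{dar}
y_t=\phi_0y_{t-1}+\eta_t\sqrt{h_t},\qquad h_t=\omega_0+\alpha_0y_{t-1}^2 .
\end{equation}
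Here $\phi_0\in\R$, $\alpha_0,\omega_0>0$, and the i.i.d.\ innovations $\eta_t$,
distributed as $\eta$, are independent of the past. The exponent is
\[
\gamma_0=E\log|\phi_0+\eta\sqrt{\alpha_0}|.
\]
The series has a stationary version when $\gamma_0<0$ (Borkovec and
Kl\"uppelberg, 2001) and explodes when $\gamma_0>0$ (Chen, Li and Ling, 2014).

The main result of GLL, their Theorem 3.1, is an asymptotically linear and normal
expansion of a residual estimator $\hat\gamma_n$ in both regimes. The difficulty is
that $1/(\phi_0+\eta\sqrt{\alpha_0})$ is in general not integrable, so the
logarithms cannot be expanded one at a time. Li, Guo and Zhu (2019) pointed out
this obstacle and, for $\omega_0=0$, avoided it with a different estimator. GLL
overcome it with two substantial tools. One is a uniform approximation of the
residual empirical process, a version of Lemma 8.3.2 in Koul (2002) with a
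polynomial rate, whose proof they outline. The other is the theory of the global
least absolute deviation estimator (GLADE) in Zhu and Ling (2013), which rests on
the bracketing method of Pollard (1985); see also Liu, Tan and Zhu (2024). We know
of no other proof of the expansion.

This paper dispenses with both tools. First, we factor the scale out of each
logarithm, so that estimation only translates $\eta_t$, and we round the estimator
to one of $O(n^{1/4})$ fixed points. Adding variances over these points replaces
the empirical process approximation. Second, an exact decomposition of the GLADE
criterion gives the rate and the expansion directly, with no preliminary
consistency proof. No chaining, entropy bound or exponential inequality occurs. The
only limit theorems quoted are the ergodic theorem and standard central limit
theorems.

Several ingredients are classical. A grid that grows with $n$ appears in Bahadur
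(1966), and a partition of the local parameter set in Bickel (1975). The
decomposition of the absolute value and the use of convexity follow Pollard (1991)
and Knight (1998). The final comparison with the minimizer of a quadratic is that
of Pollard (1985), which GLL also use. Lemma \ref{decay} reproves a form of the
explosion result of Chen, Li and Ling (2014) by a standard drift argument (Meyn and
Tweedie, 1993).

The printed statement of GLL needs some repairs, which we make explicit. Two
influence terms are misprinted (Remark \ref{misprints}). In the explosive case the
expansion can fail for an arbitrary compact parameter space (Remark \ref{shape}).
Finally, their formulas in terms of the derivative of the density presuppose
absolute continuity (Remark \ref{smooth}). Subject to these points, we prove their
theorem in full, under a weaker condition on the density.

Section \ref{sec2} gives the expansion of the GLADE, and Section \ref{sec3} that of
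$\hat\gamma_n$. Section \ref{sec4} concludes. The Appendix contains all proofs.
Numbered results of GLL refer to the arXiv version.

\section{Global Least Absolute Deviation Estimation}\label{sec2}

We observe $y_0,\dots,y_n$ from (\ref{dar}). If $\gamma_0<0$, they come from the
strictly stationary and ergodic solution, as in GLL. If $\gamma_0>0$, the law of
$y_0$ is arbitrary. For $\theta=(\phi,\alpha,\omega)^T$ in a set
$\Theta\subset\R\times(0,\infty)^2$, let
\[
\eta_t(\theta)=\frac{y_t-\phi y_{t-1}}{\sqrt{\omega+\alpha y_{t-1}^2}},\qquad
L_n(\theta)=\sum_{t=1}^n\varpi_t\Big\{\tfrac12\log(\omega+\alpha y_{t-1}^2)
+|\eta_t(\theta)|\Big\}.
\]
The GLADE $\hat\theta_n$ is any measurable minimizer of $L_n$ over $\Theta$ with
$\varpi_t\equiv1$. Its randomly weighted version $\hat\theta_n^*$ (Jin, Ying and
Wei, 2001) uses i.i.d.\ weights $\varpi_t\ge0$ that are independent of the data and
have mean and variance one. The first three assumptions are those of GLL.

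\begin{assumption}\label{a1}
$E|\eta|=1$ and $\kappa_\eta=E\eta^2<\infty$.
\end{assumption}
\begin{assumption}\label{a2}
$\eta$ has an even, bounded and continuous density $f$, and $f(0)>0$.
\end{assumption}
\begin{assumption}\label{a3}
The set $\Theta$ is compact and contains a neighbourhood of
$\theta_0=(\phi_0,\alpha_0,\omega_0)^T$.
\end{assumption}

Let $S=\{\omega:(\phi_0,\alpha_0,\omega)^T\in\Theta\}$. Let $S^\circ$ consist of
those $\omega$ for which $\Theta\supset U\times\{\omega\}$ for some neighbourhood
$U$ of $(\phi_0,\alpha_0)$. In the explosive case we use the condition
\begin{equation}\tag{S}
S^\circ\ \text{is dense in}\ S .
\end{equation}
Under Assumption \ref{a3}, it holds if $\Theta$ is convex, and also if $\Theta$ is
the product of a set of pairs $(\phi,\alpha)$ and a set of values $\omega$.

Put $\sgn(0)=1$ and $g_t=(y_{t-1}^2,1)^T/h_t$. For $\gamma_0<0$, define
$\sigma_{11}=E(y_{t-1}^2/h_t)$, $\Sigma=E(g_tg_t^T)$ and
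$\xi_t=(\xi_{1t},\xi_{2t}^T)^T$, where
\[
\xi_{1t}=\frac{y_{t-1}\sgn(\eta_t)}{2\sigma_{11}f(0)\sqrt{h_t}},\qquad
\xi_{2t}=2\Sigma^{-1}g_t(|\eta_t|-1).
\]
Since $y_{t-1}$ has a density, $\sigma_{11}>0$ and $\Sigma$ is positive definite.
For $\gamma_0>0$, define $\tilde\xi_t=(\tilde\xi_{1t},\tilde\xi_{2t})^T$, where
\[
\tilde\xi_{1t}=\frac{\sqrt{\alpha_0}}{2f(0)}\sgn(y_{t-1})\sgn(\eta_t),\qquad
\tilde\xi_{2t}=2\alpha_0(|\eta_t|-1).
\]

\begin{theorem}\label{glade}
Let Assumptions \ref{a1}--\ref{a3} hold.

\noindent{\rm(i)} If $\gamma_0<0$, then
\[
\sqrt n(\hat\theta_n-\theta_0)=\frac1{\sqrt n}\sum_{t=1}^n\xi_t+o_p(1)
\tod N\Big(0,\diag\Big\{\frac1{4\sigma_{11}f^2(0)},\,
4(\kappa_\eta-1)\Sigma^{-1}\Big\}\Big).
\]
{\rm(ii)} If $\gamma_0>0$, then
$\sqrt n(\hat\phi_n-\phi_0,\hat\alpha_n-\alpha_0)^T=O_p(1)$. Under {\rm(S)}, this
vector equals
\[
\frac1{\sqrt n}\sum_{t=1}^n\tilde\xi_t+o_p(1)
\tod N\Big(0,\diag\Big\{\frac{\alpha_0}{4f^2(0)},\,
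4(\kappa_\eta-1)\alpha_0^2\Big\}\Big).
\]
The same rates and expansions hold for $\hat\theta_n^*$, with the $t$-th summand
multiplied by $\varpi_t$.
\end{theorem}

\begin{remark}\label{misprints}
GLL print $2$ instead of $2/h_t$ in the second entry of the vector $2g_t$. The
latter is what agrees with the covariance matrix in their Theorem 2.2. They also
omit $\sgn(y_{t-1})$ from $\tilde\xi_{1t}$. This factor is needed in the expansions
but does not affect the limit laws.
\end{remark}

\begin{remark}\label{shape}
Condition (S) is not stated in GLL, but it cannot simply be dropped. When
$\gamma_0>0$, the intercept contributes a term of order one to $L_n$. This term can
push $\hat\omega_n$ to a place where $\Theta$ leaves no room for $(\phi,\alpha)$ to
vary. Section \ref{counter} gives a compact $\Theta$ for which the expansions in
Theorems \ref{glade}(ii) and \ref{main}(ii) fail.
\end{remark}

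\section{Strict Stationarity Testing}\label{sec3}

\subsection{Expansion of the Estimator of $\gamma_0$}

Write $\mathcal I_n=\{x:n^{-2}\le|x|\le n^2\}$ and
$X_t^\pm(\theta)=\phi\pm\eta_t(\theta)\sqrt\alpha$. The estimator of GLL is
\[
\hat\gamma_n=\frac1{2n}\sum_{\pm}\sum_{t=1}^n
\log|X_t^\pm(\hat\theta_n)|\;I\{X_t^\pm(\hat\theta_n)\in\mathcal I_n\}.
\]
Let $c_0=\phi_0/\sqrt{\alpha_0}$. We need one further property of the density.

\begin{assumption}\label{a4}
The principal value
$\displaystyle p=\lim_{\epsilon\downarrow0}\int_{|x+c_0|>\epsilon}
\frac{f(x)}{x+c_0}\,dx$ exists and is finite.
\end{assumption}

Define
\[
\mu_1=\frac p{\sqrt{\alpha_0}},\qquad \mu_2=\frac{1-c_0p}{\sqrt{\alpha_0}},\qquad
\zeta_t=\tfrac12\sum_\pm\log|\phi_0\pm\eta_t\sqrt{\alpha_0}|-\gamma_0,
\]
and, for $\gamma_0<0$, $\nu=E(1/h_t)\,(\omega_0,-\alpha_0)^T/(2\sqrt{\alpha_0})$.

\begin{remark}\label{smooth}
GLL take $f$ to be positive and a.e.\ differentiable. With
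$\ell(x)=\log|\phi_0+x\sqrt{\alpha_0}|$, they set
\begin{equation}\label{mus}
\mu_1=-\frac1{\sqrt{\alpha_0}}\int\ell(x)f'(x)\,dx,\qquad
\mu_2=-\frac1{\sqrt{\alpha_0}}\int\ell(x)\{f(x)+xf'(x)\}\,dx .
\end{equation}
These formulas presuppose that the integrals converge and that $f$ is recovered from
$f'$, since a singular component of $f$ can change $p$ without changing $f'$. With
this understanding, Lemma \ref{potential}(ii) shows that their hypothesis implies
Assumption \ref{a4} and that the two definitions of $\mu_1,\mu_2$ agree.
\end{remark}

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a4} hold. Suppose that either

{\rm(i)} $\gamma_0<0$ and $\psi_t=\zeta_t+\mu_1\xi_{1t}+\mu_2\nu^T\xi_{2t}$, or

{\rm(ii)} $\gamma_0>0$, condition {\rm(S)} holds, and
$\psi_t=\zeta_t+\mu_1\tilde\xi_{1t}$.

\noindent Then
\[
\sqrt n(\hat\gamma_n-\gamma_0)=\frac1{\sqrt n}\sum_{t=1}^n\psi_t+o_p(1)
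\tod N(0,E\psi_1^2).
\]
\end{theorem}

The idea of the proof is as follows. A shift by $h$ changes $\log|\eta+c|$ by a
variable whose second moment is $O(|h|)$, because
$\int\log^2|1+h/x|\,dx$ is a constant times $|h|$. For $h$ of order $n^{-1/2}$, a
sum of $n$ centred changes therefore has variance $O(\sqrt n)$, while any variance
$o(n)$ would be negligible. The spare factor lets us add the variances over
$O(n^{1/4})$ candidate values of the estimator. The truncation keeps the cost of
rounding to the nearest candidate small. Only the mean $E\log|\eta+c|$ then has to
be differentiated, and its derivative at $c_0$ is $p$.

\subsection{Random Weighting and the Tests}

Let $\mathcal A^\pm=\{t\le n:X_t^\pm(\hat\theta_n^*)\in\mathcal I_n\}$. With the
convention $0/0=0$, the resampled estimator is
\[
\hat\gamma_n^*=\frac12\sum_\pm
\frac{\sum_{t\in\mathcal A^\pm}\varpi_t\log|X_t^\pm(\hat\theta_n^*)|}
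{\sum_{t\in\mathcal A^\pm}\varpi_t}.
\]
The same argument gives Theorem 3.2 of GLL.

\begin{theorem}\label{boot}
In either case of Theorem \ref{main}, the conditional law of
$\sqrt n(\hat\gamma_n^*-\hat\gamma_n)$ given the data converges weakly to
$N(0,E\psi_1^2)$, in probability.
\end{theorem}

By Theorem \ref{main}, the statistic $\sqrt n\,\hat\gamma_n/\hat\sigma_n$ tends in
probability to $+\infty$ in case (ii) and to $-\infty$ in case (i), for any positive
scale estimate $\hat\sigma_n=o_p(\sqrt n)$. The one-sided tests based on such a
statistic are thus consistent. We make no claim about the convergence of resampling
moments, or about the case $\gamma_0=0$, which the expansion of GLL also excludes.

\section{Conclusion}\label{sec4}

The expansion behind the DAR stationarity test follows from variance bounds on a
single grid. Beyond the conditions needed for the GLADE, the innovation density
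only has to possess one principal value. It would be of interest to extend the
argument to $\gamma_0=0$, where the geometric decay of Lemma \ref{decay} is not
available.

\appendix
\section*{Appendix}
\section{Proofs of Theorems}

Both kinds of weights are treated at once, and hats denote the estimator that
belongs to the weights in use. Sums over $t$ run from $1$ to $n$ unless indicated.
The letter $C$ is a constant that may change from line to line, and $E_{t-1}$ is
expectation given $y_0$ and $\{(\eta_j,\varpi_j):1\le j<t\}$. Variables that are
measurable with respect to this information are called predictable. Put
\[
q_t=\omega_0/h_t\in(0,1],\qquad r_t=\sqrt{\alpha_0}\,y_{t-1}/\sqrt{h_t},\qquad
r_t^2=1-q_t .
\]
Let $b=(\phi-\phi_0)/\sqrt{\alpha_0}$,
$\beta=(\alpha-\alpha_0,\omega-\omega_0)^T$ and
$g(q)=((1-q)/\alpha_0,\,q/\omega_0)^T$. Then $g_t=g(q_t)$ and
\begin{equation}\label{resid}
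\eta_t(\theta)=s_t(\eta_t-br_t),\qquad s_t=(1+\beta^Tg_t)^{-1/2}.
\end{equation}
For $\theta\in\Theta$ and $q\in[0,1]$, the number
$1+\beta^Tg(q)=(1-q)\alpha/\alpha_0+q\omega/\omega_0$ lies in $[1/C,C]$.

\subsection{Proof of Theorem \ref{glade}}

\emph{Step 1: reduction to one criterion.} By (\ref{resid}),
\begin{equation}\label{crit}
L_n(\theta)-L_n(\theta_0)=\sum_t\varpi_t\{s_t|\eta_t-br_t|-|\eta_t|-\log s_t\}.
\end{equation}
If $\gamma_0<0$, call the right side $\Delta_n$. If $\gamma_0>0$, let $\Delta_n$ be
the right side with $(r_t,q_t)$ replaced by $(\sgn(y_{t-1}),0)$. In both cases write
$L_n(\theta)-L_n(\theta_0)=\Delta_n+D_n(\theta)$.

Since $1-|r_t|\le q_t$, the replacement changes the $t$-th term by at most
$C\varpi_tq_t(1+|\eta_t|)$. By Lemma \ref{decay}, these bounds have summable means.
Hence
\begin{equation}\label{D}
E\sup_{n,\theta}|D_n(\theta)|\le C,\qquad
D_n\to D\ \text{uniformly on $\Theta$ a.s., with $D$ continuous.}
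\end{equation}
For $\gamma_0>0$ we keep the replacement throughout Steps 2--4 and delete the second
coordinates of $\beta$ and $g$. Thus $g_t=1/\alpha_0$, and we put
$\Sigma=\alpha_0^{-2}$. In both regimes, the ergodic theorem (if $\gamma_0<0$) and
Chebyshev's inequality for the weights give
\[
\frac1n\sum_t\varpi_tg_tg_t^T\to\Sigma,\qquad \frac1n\sum_tr_t^2\to\rho>0
\]
in probability, where $\rho=\alpha_0\sigma_{11}$ or $\rho=1$, respectively.

\medskip\noindent\emph{Step 2: decomposition.} Let
$R(\eta,x)=|\eta-x|-|\eta|+x\sgn(\eta)$. Then, exactly,
\begin{equation}\label{four}
\begin{split}
\Delta_n={}&\sum_t\varpi_t(s_t-1-\log s_t)+\sum_t\varpi_t(s_t-1)(|\eta_t|-1)\\
&-b\sum_t\varpi_ts_tr_t\sgn(\eta_t)+\sum_t\varpi_ts_tR(\eta_t,br_t).
\end{split}
\end{equation}
The function $R$ is convex in $x$, and $0\le R\le2|x|I(|\eta|\le|x|)$. As $x\to0$,
\[
ER(\eta,x)=2\int_0^{|x|}(|x|-z)f(z)\,dz=f(0)x^2+o(x^2),\qquad
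ER^2(\eta,x)\le C|x|^3 .
\]
Put $u=\sqrt n\,b$, $v=\sqrt n\,\beta$ and
$R_n(u)=\sum_t\varpi_tR(\eta_t,ur_t/\sqrt n)$. For fixed $u$, the conditional means
of the terms of $R_n(u)$ add up to $f(0)\rho u^2+o_p(1)$, and the centred sum has
variance $O(n^{-1/2})$. Therefore
\begin{equation}\label{Rn}
R_n(u)=f(0)\rho u^2+o_p(1).
\end{equation}
This holds uniformly on bounded sets, because $R_n$ is monotone on each half-line.

For the two middle sums in (\ref{four}), write $s_t=\varphi_\beta(q_t)$ with
$\varphi_\beta=(1+\beta^Tg)^{-1/2}$. In the norm of $C^1[0,1]$,
\begin{equation}\label{norms}
\|\varphi_\beta-1\|\le C|\beta|,\qquad
\|\varphi_\beta-1+\beta^Tg/2\|\le C|\beta|^2 .
\end{equation}
We will apply Lemma \ref{parts} to the martingale differences
$\varpi_t(|\eta_t|-1)$ and $\varpi_tr_t\sgn(\eta_t)$.

\medskip\noindent\emph{Step 3: the rate.} We have
$s_t-1-\log s_t\ge(\beta^Tg_t)^2/C$ and $s_t\ge1/C$. So (\ref{four}), (\ref{norms})
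and Lemma \ref{parts} give a constant $m>0$ and variables $M_n=O_p(1)$ such that,
with probability tending to one,
\[
\Delta_n\ge m\{|v|^2+R_n(u)\}-M_n(|u|+|v|)\qquad\text{on all of }\Theta .
\]
Fix $K>0$ and put $K'=mf(0)\rho K/4$. By (\ref{Rn}), with probability tending to
one $mR_n(\pm K)\ge2K'K$. Convexity and $R_n(0)=0$ then give
$mR_n(u)\ge2K'(|u|-K)$ for every $u$. If also $M_n\le K'$, it follows that
\begin{equation}\label{lower}
\Delta_n\ge m|v|^2-K'|v|+K'|u|-2K'K\qquad\text{on all of }\Theta .
\end{equation}
The limit inferior of the probability of (\ref{lower}) is as close to one as we wish
when $K$ is large. At the estimator, $\Delta_n\le\sup_\theta|D_n|=O_p(1)$. Hence
$\hat z=(\hat u,\hat v)=O_p(1)$.

\medskip\noindent\emph{Step 4: the expansion.} Let
\[
U_n=\frac1{\sqrt n}\sum_t\varpi_tr_t\sgn(\eta_t),\qquad
V_n=\frac1{\sqrt n}\sum_t\varpi_tg_t(|\eta_t|-1).
\]
Both are $O_p(1)$. Uniformly for bounded $z=(u,v)$, the four terms of (\ref{four})
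are, up to $o_p(1)$,
\[
v^T\Sigma v/8,\qquad -v^TV_n/2,\qquad -uU_n,\qquad f(0)\rho u^2 .
\]
The first follows from Taylor's formula, the next two from (\ref{norms}) and Lemma
\ref{parts}, and the last from (\ref{Rn}). Thus
$\Delta_n=Q(z-z_n)-Q(z_n)+o_p(1)$, where
\[
Q(z)=f(0)\rho u^2+v^T\Sigma v/8,\qquad
z_n=\Big(\frac{U_n}{2f(0)\rho},\ 2\Sigma^{-1}V_n\Big).
\]
If $\theta'\in\Theta$ has local coordinates $z_n$, then
$L_n(\hat\theta)\le L_n(\theta')$ yields
\begin{equation}\label{compare}
Q(\hat z-z_n)\le D_n(\theta')-D_n(\hat\theta)+o_p(1).
\end{equation}
For $\gamma_0<0$, such a $\theta'$ exists with probability tending to one, and
$D_n=0$. So $\hat z-z_n=o_p(1)$.

For $\gamma_0>0$, the third coordinate of $\theta'$ is free. Given $\epsilon>0$, use
(S) to choose a finite $\epsilon$-net of $S$ inside $S^\circ$. Step 3 and the
compactness of $\Theta$ imply $\operatorname{dist}(\hat\omega,S)=o_p(1)$. Take the
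point of the net nearest to $\hat\omega$ as the third coordinate. With probability
tending to one, $\theta'\in\Theta$ and $|\theta'-\hat\theta|\le2\epsilon$. Since
$\epsilon$ is arbitrary, (\ref{D}) and (\ref{compare}) again give
$\hat z-z_n=o_p(1)$. In the original parameters, these are the stated expansions.

Finally, the $\xi_t$ are stationary, ergodic, square-integrable martingale
differences. The normalized sum of such a sequence is asymptotically centred normal,
with the covariance of one term (Billingsley, 1961). The $\tilde\xi_t$ are functions
of $\eta_t\sgn(y_{t-1})$, and these variables are i.i.d.\ by symmetry. The normal
limits follow. \qed

\subsection{Proof of Theorems \ref{main} and \ref{boot}}

We return to the original $r_t$ and $q_t$. Put
$k=\alpha_0\hat\omega/(\hat\alpha\omega_0)-1$. By (\ref{resid}),
$|X_t^\pm(\hat\theta)|=\hat B_t|\eta_t+\hat c_t^\pm|$, where
\[
\hat B_t=\sqrt{\alpha_0}\,(1+kq_t)^{-1/2}\in[1/C,C],\qquad
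\hat c_t^\pm=\pm(c_0+\hat b)(1+kq_t)^{1/2}-\hat br_t .
\]
Let $\bar k=k$ if $\gamma_0<0$, and $\bar k=0$ if $\gamma_0>0$. By Theorem
\ref{glade}, $\sqrt n(\hat b,\bar k)=O_p(1)$. If $\gamma_0>0$, Lemma \ref{decay}
gives $\max_{t>n^{1/4}}q_t=O_p(n^{-1})$ and $\sum_t\varpi_tq_t=O_p(1)$. In both
regimes, Taylor's formula therefore yields
\begin{align*}
\hat c_t^\pm&=\pm c_0+\hat b(\pm1-r_t)\pm\bar kc_0q_t/2+O_p(n^{-1})
\quad\text{uniformly in }n^{1/4}<t\le n,\\
\sum_t\varpi_t\log\hat B_t&=\sum_t\varpi_t\log\sqrt{\alpha_0}
-\frac{\bar k}2\sum_tq_t+O_p(1).
\end{align*}
In the second line we also used $\sum_t(\varpi_t-1)q_t=O_p(\sqrt n)$.

Let $\ell_n(x)=\log|x|\,I(x\in\mathcal I_n)$ and
$S_n^\pm=\sum_t\varpi_t\ell_n(X_t^\pm(\hat\theta))$. Apply Lemma \ref{round} with
$c=\pm c_0$, $\hat w=\sqrt n(\hat b,\bar k)^T$ and
$a_t=(\pm1-r_t,\ \pm c_0q_t/2)^T$. The derivative there equals $\pm p$ by Lemma
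\ref{potential}(i). We obtain
\begin{equation}\label{Spm}
S_n^\pm=\sum_t\varpi_t\log|\phi_0\pm\eta_t\sqrt{\alpha_0}|
+p\hat b\sum_t(1\mp r_t)-\frac{1-c_0p}2\,\bar k\sum_tq_t+o_p(\sqrt n).
\end{equation}
The terms in $r_t$ cancel when the two signs are averaged, and
$p\hat b=\mu_1(\hat\phi-\phi_0)$. For $\gamma_0>0$, the term in $\bar k$ vanishes.
For $\gamma_0<0$, it equals $n\mu_2\nu^T\hat\beta+o_p(\sqrt n)$, because
\[
\frac1n\sum_tq_t\to\omega_0E(1/h_t),\qquad
k=\frac{\hat\omega-\omega_0}{\omega_0}-\frac{\hat\alpha-\alpha_0}{\alpha_0}
+O_p(n^{-1}).
\]
With $W_n=\sum_t\varpi_t$, Theorem \ref{glade} now gives
\begin{equation}\label{final}
\tfrac12(S_n^++S_n^-)-\gamma_0W_n=\sum_t\varpi_t\psi_t+o_p(\sqrt n).
\end{equation}
For $\varpi_t\equiv1$, the left side is $n(\hat\gamma_n-\gamma_0)$. The variable
$\zeta_t$ is centred, square-integrable and even in $\eta_t$. So the last paragraph
of the preceding proof applies to $\psi_t$, and Theorem \ref{main} follows.

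For random weights, note that Lemma \ref{round} also gives (\ref{Spm}) with
$\ell_n(x)+I(x\notin\mathcal I_n)$ in place of $\ell_n(x)$. Subtracting the two
versions shows that $\sum_{t\in\mathcal A^\pm}\varpi_t=W_n+o_p(\sqrt n)$. Moreover,
$S_n^\pm=\gamma_0W_n+O_p(\sqrt n)$ and $W_n/n\to1$. Hence (\ref{final}) and Theorem
\ref{main} give
\[
\sqrt n(\hat\gamma_n^*-\hat\gamma_n)
=\frac1{\sqrt n}\sum_t(\varpi_t-1)\psi_t+o_p(1).
\]
Almost surely $n^{-1}\sum_t\psi_t^2\to E\psi_1^2$, and consequently
$\max_{t\le n}\psi_t^2/n\to0$. Lindeberg's theorem therefore applies conditionally
on the data. By Markov's inequality, the remainder is also conditionally negligible,
in probability. This proves Theorem \ref{boot}. \qed

\subsection{The Example in Remark \ref{shape}}\label{counter}

This subsection is not used in the proofs of the theorems. Take normal innovations,
$\varpi_t\equiv1$, $y_0=0$, $\phi_0>0$, and $\alpha_0$ so large that $\gamma_0>0$.
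Then $p=\int_0^\infty\{f(x-c_0)-f(x+c_0)\}x^{-1}dx>0$. Let $\Theta$ be the union of
a small closed ball $\mathcal B$ around $\theta_0$ and one point
$\theta_1=(\phi_0,\alpha_0,\omega_1)^T$, where $\omega_1$ exceeds every intercept in
$\mathcal B$.

The first term of $L_n$ is $\frac12\log\omega+|\eta_1|\sqrt{\omega_0/\omega}$. Its
minimum over $\mathcal B$ exceeds its value at $\theta_1$ by at least
$|\eta_1|/C-C$. Condition on $\eta_1$ and split the other terms as in Step 1. Their
$\Delta_n$-part vanishes at $\theta_1$, has a law that does not depend on $\eta_1$,
and has minimum $O_p(1)$ by (\ref{lower}). Their $D_n$-part satisfies (\ref{D})
uniformly in $y_1$, by Lemma \ref{decay}. So there is a constant $A$ such that, for
large $n$, $\hat\theta_n=\theta_1$ with conditional probability at least $1/2$
whenever $|\eta_1|>A$. Hence $\liminf P(\hat\phi_n=\phi_0)>0$, and
$\sqrt n(\hat\phi_n-\phi_0)$ is not asymptotically normal with positive variance.

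The derivation of (\ref{Spm}) used only the rate, and not (S). For every $\Theta$
satisfying Assumption \ref{a3}, the explosive case therefore has
\[
\sqrt n(\hat\gamma_n-\gamma_0)=\frac1{\sqrt n}\sum_t\zeta_t
+\mu_1\sqrt n(\hat\phi_n-\phi_0)+o_p(1).
\]
Since $\mu_1\ne0$ in the example, the expansion in Theorem \ref{main}(ii) fails
there as well.

\section{Lemmas with Proofs}

Assumptions \ref{a1} and \ref{a2} are in force throughout.

\begin{lemma}\label{decay}
If $\gamma_0>0$, there are $C<\infty$ and $\lambda<1$, not depending on the law of
$y_0$, such that $Eq_t\le C\lambda^t$ for all $t\ge1$.
\end{lemma}

\begin{proof}
From $h_{t+1}\ge\alpha_0y_t^2$ we get
$q_{t+1}\le q_t|\phi_0r_t+\eta_t\sqrt{\alpha_0}|^{-2}$. The function
$\tau\mapsto E|\phi_0+\eta\sqrt{\alpha_0}|^{-2\tau}$ is finite near $0$, with
derivative $-2\gamma_0$ there. So it is less than one at some $\tau\in(0,1/4)$. For
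this $\tau$, the function $r\mapsto E|\phi_0r+\eta\sqrt{\alpha_0}|^{-2\tau}$ is
even. It is also continuous, as the integrands are bounded in $L^2$. Hence there are
$\epsilon,\lambda_1\in(0,1)$ such that $Y_t=\min(q_t,\epsilon)^\tau$ satisfies
$E_{t-1}Y_{t+1}\le\lambda_1Y_t$ on $\{q_t\le\epsilon\}$. Elsewhere $Y_t$ takes its
largest possible value, so $Y_t$ is a supermartingale.

As $\gamma_0>0$, there is $a>0$ with $|\phi_0|+a\sqrt{\alpha_0}>1$ and
$\pi=P(\eta>a)>0$. At each step, with conditional probability at least $\pi$,
\[
|y_t|\ge|\phi_0y_{t-1}|+a\sqrt{h_t}
\ge\max\{a\sqrt{\omega_0},\ (|\phi_0|+a\sqrt{\alpha_0})|y_{t-1}|\}.
\]
Thus, for some fixed $j$, the event $q_{t+j}\le\epsilon/2$ has conditional
probability at least $\pi^j$, whatever $y_{t-1}$ is. Considering the cases
$q_t\le\epsilon$ and $q_t>\epsilon$ separately, we get
\[
E_{t-1}Y_{t+j}\le\max\{\lambda_1,\ 1-\pi^j(1-2^{-\tau})\}\,Y_t .
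\]
Iterate, and use $q_t\le\epsilon^{-\tau}Y_t\le1$.
\end{proof}

\begin{lemma}\label{parts}
Let $Z_t$ be martingale differences with $EZ_t^2\le C$, and let $q_t\in[0,1]$ be
predictable. There is $M_n=O_p(1)$ such that
$|\sum_t\varphi(q_t)Z_t|\le\sqrt n\,M_n\|\varphi\|$ for all $\varphi\in C^1[0,1]$
simultaneously, where $\|\varphi\|=\sup|\varphi|+\sup|\varphi'|$.
\end{lemma}

\begin{proof}
Since $\varphi(q_t)=\varphi(0)+\int_0^1\varphi'(x)I(x<q_t)\,dx$, we may take
\[
\sqrt n\,M_n=\Big|\sum_tZ_t\Big|+\int_0^1\Big|\sum_tI(x<q_t)Z_t\Big|\,dx .
\]
Each sum has second moment at most $Cn$, so $EM_n\le2\sqrt C$.
\end{proof}

\begin{lemma}\label{potential}
Let $\Psi(c)=E\log|\eta+c|$.

\noindent{\rm(i)} Under Assumption \ref{a4}, $\Psi'(\pm c_0)=\pm p$.

\noindent{\rm(ii)} Suppose that $f$ is locally absolutely continuous outside a
finite set and that the integrals in (\ref{mus}) converge absolutely. Then
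Assumption \ref{a4} and the identities (\ref{mus}) hold.
\end{lemma}

\begin{proof}
(i) The function $G(z)=\log|1+1/z|-z^{-1}I(|z|>1)$ is integrable. Its integral is
zero, because its integral over $[-A,A]$ equals
$\int_A^{A+1}\log z\,dz-\int_{A-1}^A\log z\,dz\to0$. The substitution $x+c_0=hz$
gives
\[
\frac{\Psi(c_0+h)-\Psi(c_0)}h-\int_{|x+c_0|>|h|}\frac{f(x)}{x+c_0}\,dx
=\sgn(h)\int G(z)f(hz-c_0)\,dz .
\]
The right side tends to zero as $h\to0$, by dominated convergence. Thus
$\Psi'(c_0)=p$, and $\Psi$ is even.

(ii) Let $F(x)$ be $f(x)$ or $xf(x)$, and integrate $F(x)/(x+c_0)=F(x)\ell'(x)$ by
parts over $|x+c_0|>\epsilon$. The boundary terms at $\pm\infty$ vanish along
suitable sequences, since $\ell F$ is integrable. For small $\epsilon$, the two
remaining boundary terms have a sum of modulus
\[
|\log(\epsilon\sqrt{\alpha_0})|\,|F(-c_0+\epsilon)-F(-c_0-\epsilon)|
\le\int_{|x+c_0|<\epsilon}|\ell F'|\,dx\to0 .
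\]
So the principal value of $\int F(x)(x+c_0)^{-1}dx$ exists and equals
$-\int\ell F'$. For the two choices of $F$, it is $p$ and $1-c_0p$.
\end{proof}

The last lemma takes the place of the empirical process approximation. No
independence or adaptedness is required of the variables with hats.

\begin{lemma}\label{round}
Let $\Psi$ be differentiable at $c$. Let $\ell_n$ be measurable, with
$\ell_n(x)=\log|x|$ on $\mathcal I_n$ and $|\ell_n|\le C\log n$ on $\R$. Let
$a_t\in\R^2$ be predictable, with $|a_t|\le C$. Suppose that $\hat w=O_p(1)$ in
$\R^2$, that $\hat B_t\in[1/C,C]$, and that
\[
\max_{n^{1/4}<t\le n}|\hat c_t-c-n^{-1/2}\hat w^Ta_t|=O_p(n^{-1}).
\]
Then
\[
\sum_t\varpi_t\big\{\ell_n\big(\hat B_t(\eta_t+\hat c_t)\big)-\log\hat B_t
-\log|\eta_t+c|\big\}
=\frac{\Psi'(c)}{\sqrt n}\sum_t\hat w^Ta_t+o_p(\sqrt n).
\]
\end{lemma}

\begin{proof}
It suffices to work on $\{|\hat w|\le K\}$ for fixed $K$. Put $\delta=n^{-5/8}$.
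Choose a nonrandom net $w_1,\dots,w_N$ of this disc, with $N\le Cn^{1/4}$, so fine
that the point $w_J$ nearest to $\hat w$ satisfies
$n^{-1/2}|(\hat w-w_J)^Ta_t|\le\delta/2$ for all $t$. Let
\[
c_{tj}=c+n^{-1/2}w_j^Ta_t,\qquad x_{tj}=\eta_t+c_{tj}.
\]
Given the past, each $x_{tj}$ has a density bounded by $\sup f$. With probability
tending to one, $|\hat c_t-c_{tJ}|\le\delta$ for $n^{1/4}<t\le n$, and
$n^{-2}\le|x_{tj}|\le n$ for all $t$ and $j$. Indeed, the latter fails with
probability at most $CN/n+nP(|\eta|>n/2)\to0$. We use twice the following
consequence of the orthogonality of martingale differences:
\begin{equation}\label{max}
E\max_{j\le N}\Big|\sum_t(Z_{tj}-E_{t-1}Z_{tj})\Big|^2\le\sum_{j,t}EZ_{tj}^2 .
\end{equation}

\emph{The cost of rounding.} If $n$ is large, $n^{-2}\le|x|\le n$,
$|x'-x|\le\delta$ and $B\in[1/C,C]$, then
\begin{equation}\label{env}
\big|\ell_n(Bx')-\log B-\log|x|\big|\le C(\log n)\min(1,\delta/|x|).
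\end{equation}
For $|x|\le2\delta$, this holds because each term on the left is $O(\log n)$. For
$|x|>2\delta$, we have $Bx'\in\mathcal I_n$, and the left side is
$|\log(x'/x)|\le2\delta/|x|$.

Take $Z_{tj}=\varpi_t\min(1,\delta/|x_{tj}|)$. The bounded density gives
$E_{t-1}Z_{tj}\le C\delta\log n$ and $EZ_{tj}^2\le C\delta$. By (\ref{max}),
\[
\max_j\sum_tZ_{tj}=O_p\big(n\delta\log n+\sqrt{Nn\delta}\big)=O_p(n^{3/8}\log n).
\]
By (\ref{env}), replacing $\ell_n(\hat B_t(\eta_t+\hat c_t))-\log\hat B_t$ with
$\log|x_{tJ}|$ for $t>n^{1/4}$ changes the sum in the lemma by
$O_p(n^{3/8}\log^2n)$. The same replacement for $t\le n^{1/4}$ costs
$O_p(n^{1/4}\log n)$, since all terms involved are $O(\log n)$.

\emph{The rounded sum.} Now take $Z_{tj}=\varpi_t(\log|x_{tj}|-\log|\eta_t+c|)$.
Then $E_{t-1}Z_{tj}=\Psi(c_{tj})-\Psi(c)$. With $h=c_{tj}-c$,
\[
E_{t-1}Z_{tj}^2\le C\int\log^2|1+h/x|\,dx
=C|h|\int\log^2|1+1/z|\,dz\le Cn^{-1/2}.
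\]
The right side of (\ref{max}) is thus $O(n^{3/4})$, and
\[
\sum_tZ_{tJ}=\sum_t\{\Psi(c_{tJ})-\Psi(c)\}+O_p(n^{3/8})
=\frac{\Psi'(c)}{\sqrt n}\sum_tw_J^Ta_t+o_p(\sqrt n).
\]
Changing $w_J$ back to $\hat w$ costs $O(n\delta)=o(\sqrt n)$.
\end{proof}

\end{document}
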